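# A SHORT PROOF OF ASYMPTOTIC STABILITY FOR THE COMPRESSIBLE NAVIER-STOKES-RIESZ SYSTEM WITH VACUUM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Carrillo, Duan, Wróblewska-Kamińska and Zhang on global existence, stability and decay of strong solutions to the one-dimensional vacuum free boundary problem for the attractive Navier-Stokes-Riesz system. Pressure and attraction are combined into a single non-local stress, which is controlled by Jensen's inequality and a sign argument. The proof needs no expansion about the steady state, bootstrap assumption, Hardy inequality or approximation scheme. It also gives more: the data may be large, and the range $3/8<s<1/2$, $2(1-s)<\gamma<1+2s/3$ widens to $0<s<1/2$, $2(1-s)<\gamma\le2$.

*2020 Mathematics Subject Classification.* 35Q30, 35R35, 35B40.
*Key words and phrases.* Navier-Stokes-Riesz system, vacuum free boundary, effective viscous flux, large data, stability.

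## 1. INTRODUCTION

A viscous polytropic gas on the line, whose particles attract one another through the Riesz kernel $W(\xi)=|\xi|^{2s-1}/(2s-1)$ with $0<s<1/2$, obeys

$$\partial_t\rho+\partial_\xi(\rho u)=0,\qquad \rho(\partial_tu+u\partial_\xi u)+\partial_\xi(\rho^\gamma)=\partial_{\xi\xi}u-\rho\,\partial_\xi\Psi. \tag{1.1}$$

Here $u$ is the velocity, $\rho$ is the density, extended by zero outside the gas, and

$$\partial_\xi\Psi(\xi):=\int_{\mathbb R}W'(\xi-\zeta)\big(\rho(\zeta)-\rho(\xi)\big)\,d\zeta. \tag{1.2}$$

For $2(1-s)<\gamma\le2$ there is an even Lipschitz steady state $\bar\rho$ of unit mass,

$$\partial_\xi(\bar\rho^\gamma)+\bar\rho\,\partial_\xi\bar\Psi=0, \tag{1.3}$$

which is positive exactly on a bounded interval $I:=(-\bar R,\bar R)$; see Appendix A. We study its stability when the gas fills a moving interval $|\xi|<a(t)$, with $\rho$ even and of unit mass, $u$ odd, and

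$$a'(t)=u(t,a(t)),\qquad \rho(t,a(t))=\partial_\xi u(t,a(t))=0,\qquad(\rho,u,a)|_{t=0}=(\rho_0,u_0,a_0). \tag{1.4}$$

Carrillo, Duan, Wróblewska-Kamińska and Zhang [5, Theorem 2.1] treated this problem for $3/8<s<1/2$ and $2(1-s)<\gamma<1+2s/3$. Their theorem says that a small perturbation of $(\bar\rho,0,\bar R)$ generates a unique global strong solution, which stays close to the steady state and approaches it at the rate $(1+t)^{-1/2}$ in weighted norms. We reprove this theorem in full, including local existence and uniqueness. The argument applies equally to large data and to all $0<s<1/2$, $2(1-s)<\gamma\le2$.

The two obstacles are the singular non-local force and the vanishing density. The proof in [5], the only earlier one known to us, meets them with six energy estimates for the equation expanded about the steady state, a Taylor expansion of a representation formula for the Jacobian, a long decomposition based on Hardy and fractional Sobolev inequalities, and a finite difference scheme. We replace these, respectively, by two energy estimates, a sign argument, one pointwise convolution bound, and a contraction. No result of [5] is used. The outside inputs are the existence of $\bar\rho$ and textbook linear parabolic theory.

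We close with the earlier work on which the argument draws. The problem belongs to a line of research on viscous gases in contact with vacuum that includes Okada [13] and, for gaseous stars, Luo-Xin-Zeng [11]. For inviscid Riesz gases see [4]. Writing the steady pressure as a double integral and then applying Jensen's inequality is an idea of Calvez-Carrillo [2], developed in [3, 6]; its quadratic version is used in [5]. That a pair force is the divergence of a stress goes back to Irving-Kirkwood [7]; see [1] for Riesz kernels. Our double integral and the ratio $2(1-s)/\gamma$ both occur, perturbatively, in the proof of [5, Lemma 3.4], and the equation behind our Lemma 3.7 corresponds to [5, (3.96)]. Bounding the Jacobian through the time integral of the stress is due to Kazhikhov-Shelukhin [8], and our sign argument is a non-local variant of a lemma of Zlotnik [14]. Equation (3.8) is the analogue of the equation for the effective viscous flux used by Li-Xin [9]. The decay comes from a differential inequality of the type used by Nash [12].

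Section 2 contains the Lagrangian formulation and the statements, Section 3 the a priori estimates, and Section 4 existence and uniqueness. Appendix A recalls the steady state, and Appendix B proves the properties of the non-local stress.

## 2. LAGRANGIAN FORMULATION AND MAIN RESULTS

### 2.1. Lagrangian formulation

Let $\eta_0:\bar I\to[-a_0,a_0]$ be the increasing odd map with $\rho_0(\eta_0)\partial_x\eta_0=\bar\rho$, and let $\eta_1:=u_0(\eta_0)$. Denote by $\eta(t,x)$ the particle path issuing from $\eta_0(x)$, and extend $\eta(t,\cdot)$ continuously to $\mathbb R$ with slope one outside $I$. Then (1.1) and (1.4) become

$$\bar\rho\,\partial_{tt}\eta+\partial_x\Big[\Big(\frac{\bar\rho}{\partial_x\eta}\Big)^\gamma\Big]+\bar\rho N=\partial_x\Big(\frac{\partial_{tx}\eta}{\partial_x\eta}\Big),\qquad x\in I, \tag{2.1}$$

$$N(x):=\int_{\mathbb R}W'\big(\eta(x)-\eta(y)\big)\Big(\bar\rho(y)-\bar\rho(x)\frac{\partial_y\eta(y)}{\partial_x\eta(x)}\Big)dy, \tag{2.2}$$

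$$\partial_x\eta(t,\pm\bar R)=1,\qquad(\eta,\partial_t\eta)|_{t=0}=(\eta_0,\eta_1). \tag{2.3}$$

This is [5, (2.8)], where $\Phi=\partial_x(\bar\rho^\gamma)+\bar\rho N$. The Eulerian unknowns are recovered from

$$\rho(t,\eta)=\bar\rho/\partial_x\eta,\qquad u(t,\eta)=\partial_t\eta,\qquad a(t)=\eta(t,\bar R). \tag{2.4}$$

### 2.2. Main results

**Definition 2.1.** A function $\eta$ is a *strong solution* on $[0,T]$ if

1. $\partial_x\eta$ lies between two positive constants;
2. $\partial_t\eta\in C([0,T];W^{1,\infty})$;
3. $\bar\rho^{1/2}\partial_t\eta\in C^1([0,T];L^2)$, and both $\bar\rho^{\gamma-1/2}\partial_{xx}\eta$ and $\bar\rho^{-1/2}\partial_x(\partial_{tx}\eta/\partial_x\eta)$ belong to $C([0,T];L^2)$;
4. (2.3) holds, the boundary values being one-sided limits;
5. (2.1) holds almost everywhere.

As in [5], a strong solution of (1.1), (1.4) means a triple obtained from such an $\eta$ by (2.4). Set

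$$E(t):=\|(\partial_x\eta-1,\partial_{tx}\eta)(t)\|_{L^\infty}^2+\|\bar\rho^{\gamma-\frac12}\partial_{xx}\eta(t)\|_{L^2}^2+\|\bar\rho^{\frac12}\partial_{tt}\eta(t)\|_{L^2}^2. \tag{2.5}$$

In $E(0)$, the acceleration is computed from the data by means of (2.1).

**Theorem 2.1.** *Let $0<s<1/2$, $2(1-s)<\gamma\le2$ and $\Lambda\ge1$. Suppose that $\eta_0,\eta_1\in C^1(\bar I)$ satisfy $\partial_x\eta_0\ge1/\Lambda$, $E(0)\le\Lambda$ and*

$$\partial_x\eta_0(\pm\bar R)=1,\qquad\partial_x\eta_1(\pm\bar R)=0,\qquad\int_I\bar\rho\,\eta_1\,dx=0. \tag{2.6}$$

*Then (2.1)-(2.3) has a unique global strong solution. For all $t\ge0$,*

$$E(t)\le CE(0), \tag{2.7}$$

$$\big\|\big(\bar\rho^{\frac\gamma2}(\partial_x\eta-1),\ \partial_{tx}\eta,\ \bar\rho^{\frac12}\partial_t\eta,\ \bar\rho^{\frac12}\partial_{tt}\eta\big)(t)\big\|_{L^2}\le C(1+t)^{-\frac12}E(0)^{\frac12}, \tag{2.8}$$

*where $C$ depends only on $s$, $\gamma$ and $\Lambda$.*

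**Remark 2.1.** This contains [5, Theorem 2.1]. If $E(0)\le\varepsilon_0\le1/4$, one may take $\Lambda=2$. The data in [5] are odd, so their momentum vanishes. The condition $\partial_x\eta_1(\pm\bar R)=0$ is the Neumann condition [5, (2.10)] at $t=0$, and it is forced by Definition 2.1. When $E(0)<\infty$, the $C^1$ assumption only says that the boundary values in (2.6) are attained. Since $\bar\rho$ is bounded, (2.8) implies the decay estimates [5, (2.18), (2.19)].

**Remark 2.2.** One may ask for the stronger property $\bar\rho^{-1/2}\partial_{xx}\eta\in C([0,T];L^2)$; compare [5, Definition 2.1]. Our solution has it whenever $\bar\rho^{-1/2}\partial_{xx}\eta_0\in L^2$, because $\bar\rho^{-1/2}\partial_t(\partial_{xx}\eta/\partial_x\eta)\in C([0,T];L^2)$ by condition (3). Using that weight in $E(0)$ only weakens (2.8).

**Theorem 2.2.** *Let $\rho_0$ be even and $u_0$ odd, and let $s,\gamma,\eta_0,\eta_1$ be as in Theorem 2.1. Then (2.4) defines the unique global strong solution of (1.1), (1.4). It satisfies $u(t,0)=0$, and $a(t)\to\bar R$ as $t\to\infty$.*

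The idea is to use $g=\ln\partial_x\eta$ and the total stress $\sigma$ as unknowns. They solve an ordinary differential equation $\partial_tg=\sigma-F(g)$ coupled to a parabolic equation. Pressure is homogeneous of degree $-\gamma$ in $\partial_x\eta$, and attraction of degree $-2(1-s)$. Hence $F(g)$ pushes $g$ towards zero wherever $|g|\ge\frac{2(1-s)}{\gamma}\|g\|_{L^\infty}$. This bounds the Jacobian from the energy alone, and no smallness is needed afterwards.

*Notations.* We put $\beta:=2(1-s)$, so that $1<\beta<\gamma$ and $W'(r)=\operatorname{sgn}(r)|r|^{-\beta}$. Function spaces are taken over $I$ unless stated otherwise. Positive constants $c,C$ depend only on $s,\gamma,\Lambda$, and subscripts indicate further dependence. For $z<y$ we write

$$\langle\phi\rangle:=\frac1{y-z}\int_z^y\phi\,dx,\qquad K(y,z):=\frac{\bar\rho(y)\bar\rho(z)}{(y-z)^\beta},\qquad d\nu:=(y-z)K\,dy\,dz.$$

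Thus $\nu$ is a finite measure on the set of subintervals $(z,y)$ of $I$. We use the Banach spaces

$$X:=\{g\in C(\bar I)\cap H^1_{\rm loc}:\ g(\pm\bar R)=0,\ \|g\|_X:=\|g\|_{L^\infty}+\|\bar\rho^{\gamma-\frac12}\partial_xg\|_{L^2}<\infty\},$$

$$V:=\{\sigma\in H_0^1:\ \|\sigma\|_V:=\|\bar\rho^{-\frac12}\partial_x\sigma\|_{L^2}<\infty\}.$$

Their elements are extended by zero to $\mathbb R$. By the Cauchy-Schwarz inequality, $\|\sigma\|_{L^\infty}\le\|\sigma\|_V$. Hence $V\subset X$ continuously.

## 3. A PRIORI ESTIMATES

For $g\in L^\infty$ define the non-local stress

$$F(g)(x):=\iint_{z<x<y}K(y,z)\Big(\langle e^g\rangle^{-\beta}-e^{-\gamma g(x)}\Big)dy\,dz. \tag{3.1}$$

Note that $F(0)=0$. The following lemma is proved in Appendix B.

**Lemma 3.1.** (i) *For $x\in\bar I$,*

$$\bar\rho^\gamma(x)=\iint_{z<x<y}K(y,z)\,dy\,dz. \tag{3.2}$$

(ii) *$F$ maps $X$ into $V$ and is Lipschitz on bounded sets. If $g\in X$, $\partial_x\eta=e^g$ and $f:=\bar\rho^{\gamma-1/2}\partial_xg$, then*

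$$\partial_xF(g)=-\partial_x(\bar\rho^\gamma e^{-\gamma g})-\bar\rho N=\bar\rho^{\frac12}\big(\gamma e^{-\gamma g}f-S(g)\big), \tag{3.3}$$

*where the remainder $S$ has the following property. For any $M,\varepsilon>0$ there is a function $k\ge0$ with $\|k\|_{L^1(\mathbb R)}\le\varepsilon$ such that*

$$|S(g)|\le C_{M,\varepsilon}\|g\|_{L^\infty}+k*|f|\qquad\text{whenever }\|g\|_{L^\infty}\le M. \tag{3.4}$$

(iii) *$F:L^\infty\to L^\infty$ is of class $C^1$, and $F,F'$ are Lipschitz on bounded sets. If $\|g\|_{L^\infty},\|\tilde g\|_{L^\infty}\le M$, then*

$$\|F'(g)\phi\|_{L^2}\le C_M\|\bar\rho^{\frac\gamma2}\phi\|_{L^2},\qquad\|F(g)-F(\tilde g)\|_{L^2}\le C_M\|\bar\rho^{\frac\gamma2}(g-\tilde g)\|_{L^2}. \tag{3.5}$$

By (3.1), (3.2) and Fubini's theorem,

$$\int_I\bar\rho^\gamma\phi\,dx=\int\langle\phi\rangle\,d\nu,\qquad\int_IF(g)\phi\,dx=\int\Big(\langle e^g\rangle^{-\beta}\langle\phi\rangle-\langle e^{-\gamma g}\phi\rangle\Big)d\nu. \tag{3.6}$$

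Given a strong solution, set $g:=\ln\partial_x\eta$, $v:=\partial_t\eta$ and $\sigma:=\partial_tg+F(g)$. Definition 2.1 gives $g\in C^1([0,T];X)$ and $\partial_tg\in C([0,T];V)$, so $\sigma\in C([0,T];V)$. By (3.3), equation (2.1) reads

$$\partial_tg=\sigma-F(g),\qquad\bar\rho\,\partial_tv=\partial_x\sigma. \tag{3.7}$$

In particular, $\|\sigma\|_V=\|\bar\rho^{1/2}\partial_{tt}\eta\|_{L^2}$.

The Hilbert space $V$ is densely and compactly embedded in $L^2$. Let $A$ be the self-adjoint operator on $L^2$ associated with the form $\|\cdot\|_V^2$, so that $A\sigma=-\partial_x(\bar\rho^{-1}\partial_x\sigma)$ on $D(A)$. Let

$$Z_T:=H^1(0,T;L^2)\cap L^2(0,T;D(A)).$$

Suppose that $\sigma\in Z_T$. The second equation in (3.7) gives $\partial_{tt}e^g=-A\sigma$. In view of the first, this is equivalent to

$$\partial_t\sigma+e^{-g}A\sigma=F'(g)\partial_tg-(\partial_tg)^2. \tag{3.8}$$

We need two standard linear facts (see [10]). They follow by expansion in eigenfunctions of $A$ and of $e^{-g_0}A$, the latter being self-adjoint on $L^2(e^{g_0}dx)$.

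**(L1)** $Z_T\subset C([0,T];V)$, and for $\sigma\in Z_T$ the function $\|\sigma\|_V^2$ is absolutely continuous with derivative $2\int_I\partial_t\sigma\,A\sigma\,dx$.

**(L2)** For $g_0\in L^\infty$, $\sigma_0\in V$ and $h\in L^2(0,T;L^2)$, the problem $\partial_t\sigma+e^{-g_0}A\sigma=h$, $\sigma(0)=\sigma_0$ has a unique solution in $Z_T$.

Expanding the square and using (L1), we get, for every $\sigma\in Z_T$ and every bounded $g$,

$$\frac d{dt}\|\sigma\|_V^2+\int_Ie^{-g}|A\sigma|^2dx\le\int_Ie^g|\partial_t\sigma+e^{-g}A\sigma|^2dx. \tag{3.9}$$

For the rest of this section, $\eta$ is a strong solution on $[0,T]$ with $\sigma\in Z_T$ and with data as in Theorem 2.1. Such solutions are constructed in Section 4. We put $\delta:=E(0)^{1/2}\le\Lambda^{1/2}$, so that $\|g(0)\|_X+\|\sigma(0)\|_V\le C\delta$. No constant depends on $T$.

### 3.1. Lower-order estimates

#### 3.1.1. Basic energy estimates

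For $p>0$ let $j_p(r):=\int_1^r(1-\tau^{-p})\,d\tau\ge0$. The potential energy relative to the steady state is

$$U(g):=\int\Big(\langle j_\gamma(e^g)\rangle-j_\beta(\langle e^g\rangle)\Big)d\nu.$$

**Lemma 3.2.** *For every $M>0$ and every $g$ with $\|g\|_{L^\infty}\le M$,*

$$c_M\|\bar\rho^{\frac\gamma2}g\|_{L^2}^2\le U(g)\le C_M\|\bar\rho^{\frac\gamma2}g\|_{L^2}^2,\qquad c_M\|\bar\rho^{\frac\gamma2}g\|_{L^2}^2\le\int_IF(g)(e^{\gamma g}-1)\,dx. \tag{3.10}$$

*In particular, $U\ge0$ on $L^\infty$.*

*Proof.* Let $q:=e^g$ and $Q:=\langle q\rangle$. On $[e^{-M},e^M]$ the functions $j_\gamma(r)$ and $r^{-\gamma}$ are uniformly convex, and $r^\gamma$ is convex. Jensen's inequality therefore gives

$$\langle j_\gamma(q)\rangle-j_\beta(Q)\ge c_M\langle(q-Q)^2\rangle+\int_1^Q(\tau^{-\beta}-\tau^{-\gamma})\,d\tau,$$

$$Q^{-\beta}\langle q^\gamma-1\rangle-\langle1-q^{-\gamma}\rangle\ge c_M\langle(q-Q)^2\rangle+(Q^{\gamma-\beta}-1)(1-Q^{-\gamma}).$$

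Since $\gamma>\beta$, the last term in each line is at least $c_M(Q-1)^2$. Moreover,

$$\langle(q-Q)^2\rangle+(Q-1)^2=\langle(q-1)^2\rangle\ge c_M\langle g^2\rangle.$$

Integrating against $\nu$ and using (3.6) proves both lower bounds. The upper bound follows from $j_\beta\ge0$ and $j_\gamma(q)\le C_Mg^2$. $\square$

**Lemma 3.3.** *We have $\|v\|_{L^\infty}\le\|\partial_xv\|_{L^1}$, and $\mathcal E:=\frac12\|\bar\rho^{1/2}v\|_{L^2}^2+U(g)$ satisfies*

$$\frac{d\mathcal E}{dt}+\int_Ie^g|\partial_tg|^2dx=0,\qquad0\le\mathcal E(t)\le\mathcal E(0)\le C\delta^2. \tag{3.11}$$

*Proof.* By (3.7) and (2.6), $\int_I\bar\rho v\,dx=0$ for all $t$. So $v(t)$ vanishes somewhere, which proves the first claim. Together with (3.10), this gives $\mathcal E(0)\le C\delta^2$. By (3.6) and (3.7),

$$\frac d{dt}U(g)=\int_IF(g)\,\partial_xv\,dx,\qquad\frac12\frac d{dt}\|\bar\rho^{\frac12}v\|_{L^2}^2=-\int_I\sigma\,\partial_xv\,dx.$$

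Add these identities and use $\partial_xv=e^g\partial_tg$. $\square$

#### 3.1.2. Pointwise estimates on the Jacobian

**Lemma 3.4.** *For $0\le t\le T$ we have $\|g(t)\|_{L^\infty}\le C\delta$.*

*Proof.* By (3.7), (3.11) and $U\ge0$, for all $t_0,t\in[0,T]$ and $x\in I$,

$$\Big|\int_{t_0}^t\sigma(\tau,x)\,d\tau\Big|=\Big|\int_{-\bar R}^x\bar\rho\,\big(v(t)-v(t_0)\big)\,dy\Big|\le C\delta.$$

Let $M:=\max_{[0,T]\times\bar I}|g|$. Then $e^{-\beta M}\le\langle e^g\rangle^{-\beta}\le e^{\beta M}$, and (3.1) shows that

$$F(g)\ge0\ \text{ where }g\ge\beta M/\gamma,\qquad F(g)\le0\ \text{ where }g\le-\beta M/\gamma.$$

Put $m:=\max\{\|g(0)\|_{L^\infty},\beta M/\gamma\}$. If $g(t,x)>m$, let $t_0$ be the last time before $t$ at which $g(\cdot,x)=m$. Then $\partial_tg(\cdot,x)\le\sigma(\cdot,x)$ on $[t_0,t]$, so $g(t,x)\le m+C\delta$. In the same way, $g\ge-m-C\delta$. Hence

$$M\le\frac\beta\gamma M+C\delta,$$

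and the lemma follows because $\beta<\gamma$. $\square$

From now on the constants $c_M,C_M$ are under control. In particular, (3.11), (3.7) and Lemma 3.1(iii) give

$$\int_0^T\|\partial_tg\|_{L^2}^2dt\le C\delta^2,\qquad\|\partial_tg\|_{L^\infty}\le\|\sigma\|_V+C\delta. \tag{3.12}$$

### 3.2. Higher-order estimates

We first bound the acceleration.

**Lemma 3.5.** *We have $\sup_{[0,T]}\|\sigma\|_V^2+\int_0^T\|\sigma\|_V^2\,dt\le C\delta^2$, and*

$$\frac d{dt}\|\sigma\|_V^2+c\|\sigma\|_V^2\le C\|\partial_tg\|_{L^2}^2. \tag{3.13}$$

*Proof.* From $\|\sigma\|_V^2=\int_I\sigma A\sigma\,dx$ we get $\|\sigma\|_V\le C\|A\sigma\|_{L^2}$. Insert (3.8) into (3.9), and use (3.5) and (3.12):

$$\frac d{dt}\|\sigma\|_V^2+c\|\sigma\|_V^2\le C\big(1+\|\sigma\|_V^2\big)\|\partial_tg\|_{L^2}^2.$$

Gronwall's inequality and (3.12) yield $\|\sigma\|_V^2\le C\delta^2e^{C\delta^2}\le C\delta^2$. This gives (3.13), and integrating (3.13) completes the proof. $\square$

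The decay rate needs no further energy estimate.

**Lemma 3.6.** *Estimate (2.8) holds on $[0,T]$.*

*Proof.* Let $D:=\|\partial_tg\|_{L^2}+\|\sigma\|_V$ and $L:=\mathcal E+\kappa\|\sigma\|_V^2$. For a small fixed $\kappa>0$, (3.11) and (3.13) give $L'\le-cD^2$.

By Lemmas 3.3 to 3.5, each of $\|\bar\rho^{1/2}v\|_{L^2}$ and $\|\sigma\|_V$ is bounded both by $C\delta$ and by $CD$. By (3.10) and (3.7),

$$U(g)\le C\int_I(\sigma-\partial_tg)(e^{\gamma g}-1)\,dx\le C\delta D.$$

Thus $L\le C\delta D$, and so $\delta^2L'\le-cL^2$. Since $L(0)\le C\delta^2$, it follows that $L(t)\le C\delta^2/(1+t)$.

Finally, (3.10) gives $\|\bar\rho^{\gamma/2}g\|_{L^2}^2\le CL$, and then (3.7) and (3.5) give $\|\partial_tg\|_{L^2}^2\le CL$. Hence $CL^{1/2}$ bounds all four terms in (2.8). $\square$

For the second spatial derivative, we take the supremum in time before the $L^2$ norm in space. This makes the degeneracy of the damping harmless.

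**Lemma 3.7.** *The function $f:=\bar\rho^{\gamma-1/2}\partial_xg$ satisfies $\|f(t)\|_{L^2}\le C\delta$ on $[0,T]$.*

*Proof.* Differentiate the first equation of (3.7) in $x$ and use (3.3):

$$\partial_tf+\gamma e^{-\gamma g}\bar\rho^\gamma f=\bar\rho^\gamma\big(\bar\rho^{-\frac12}\partial_x\sigma+S(g)\big).$$

Since $f\in C^1([0,T];L^2)$, we may take $f(\cdot,x)$ absolutely continuous for almost every $x$. The function $f^*(x):=\sup_{t\le T}|f(t,x)|$ is at most $|f(0,x)|+\int_0^T|\partial_tf|\,dt$, so it belongs to $L^2$. As $\gamma e^{-\gamma g}\ge c$, Duhamel's formula at fixed $x$ gives

$$|f(t)|\le|f(0)|+\int_0^t\bar\rho^\gamma e^{-c\bar\rho^\gamma(t-\tau)}\big(\bar\rho^{-\frac12}|\partial_x\sigma|+|S(g)|\big)\,d\tau.$$

The kernel $\tau\mapsto\bar\rho^\gamma e^{-c\bar\rho^\gamma\tau}$ is bounded in $L^1(0,\infty)\cap L^2(0,\infty)$, uniformly in $x$. By (3.4),

$$f^*\le|f(0)|+C\Big(\int_0^T\bar\rho^{-1}|\partial_x\sigma|^2d\tau\Big)^{\frac12}+C_\varepsilon\delta+C\,k*f^*,$$

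with $C$ independent of $\varepsilon$. Lemma 3.5 and Young's inequality give $\|f^*\|_{L^2}\le C_\varepsilon\delta+C\varepsilon\|f^*\|_{L^2}$. Choose $\varepsilon=1/(2C)$. $\square$

## 4. PROOF OF MAIN THEOREMS

### 4.1. Proof of Theorem 2.1

Put $G(g,\sigma):=\sigma-F(g)$ and $H(g,\sigma):=F'(g)G-G^2$. By Lemma 3.1, the maps $G:X\times V\to V\subset X$ and $H:X\times V\to L^\infty$ are Lipschitz on bounded sets. Guided by (3.7) and (3.8), we solve

$$\partial_tg=G(g,\sigma),\qquad\partial_t\sigma+e^{-g}A\sigma=H(g,\sigma),\qquad(g,\sigma)|_{t=0}=(g_0,\sigma_0). \tag{4.1}$$

**Lemma 4.1.** *For every $B>0$ there is $T_B>0$ such that (4.1) has a solution in $C^1([0,T_B];X)\times Z_{T_B}$ whenever $\|g_0\|_X+\|\sigma_0\|_V\le B$.*

*Proof.* Let $T\le1$. Consider the Banach space of pairs $w\in C([0,T];X)$, $\sigma\in C([0,T];V)\cap L^2(0,T;D(A))$, with the norm

$$T^{-\frac12}\sup_{[0,T]}\|w\|_X+\sup_{[0,T]}\|\sigma\|_V+\|A\sigma\|_{L^2(0,T;L^2)}.$$

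Write $g=g_0+w$. Using (L2), define a map $(w,\sigma)\mapsto(\hat w,\hat\sigma)$ by

$$\hat w(t)=\int_0^tG(g,\sigma)\,d\tau,\qquad\partial_t\hat\sigma+e^{-g_0}A\hat\sigma=e^{-g_0}(1-e^{-w})A\sigma+H(g,\sigma),\qquad\hat\sigma(0)=\sigma_0.$$

By (3.9) with $g_0$ in place of $g$, the image of $(0,0)$ has norm at most $r/2$, for some $r$ depending only on $B$.

On the closed ball of radius $r$ about $(0,0)$, the map to $\hat w$ is Lipschitz with constant $C_BT^{1/2}$. So are both source terms, as maps into $L^2(0,T;L^2)$. For $\hat w$ and $H$, the factor $T^{1/2}$ comes from integration in time. For $(1-e^{-w})A\sigma$, it comes from the fact that $\sup\|w\|_{L^\infty}$ is at most $T^{1/2}$ times the norm, and likewise for differences.

By (3.9) again, the whole map is $C_BT^{1/2}$-Lipschitz on the ball. If $C_BT^{1/2}\le1/2$, it is a contraction of the ball into itself. Its fixed point solves (4.1). $\square$

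*Existence.* Let $g_0:=\ln\partial_x\eta_0\in X$ and $\sigma_0:=\partial_x\eta_1/\partial_x\eta_0+F(g_0)$. By (2.6), $\sigma_0$ vanishes at $\pm\bar R$. By (3.3), $\bar\rho^{-1}\partial_x\sigma_0$ is the initial acceleration. Hence $\sigma_0\in V$.

Given a solution $(g,\sigma)\in C^1([0,T];X)\times Z_T$ of (4.1), define

$$\eta(t):=\eta_0+t\eta_1+\int_0^t(t-\tau)\,\bar\rho^{-1}\partial_x\sigma(\tau)\,d\tau.$$

Then $\bar\rho^{1/2}\eta\in C^2([0,T];L^2)$ and $\bar\rho\,\partial_{tt}\eta=\partial_x\sigma$. System (4.1) gives $\partial_{tt}e^g=-A\sigma$ and $\partial_te^g|_{t=0}=\partial_x\eta_1$. By Taylor's formula,

$$\partial_x\eta(t)=\partial_x\eta_0+t\,\partial_x\eta_1-\int_0^t(t-\tau)A\sigma(\tau)\,d\tau=e^{g(t)}.$$

Conditions (1) to (4) of Definition 2.1 now follow from $g\in C^1([0,T];X)$ and $\partial_tg=G(g,\sigma)\in C([0,T];V)$. Condition (5) follows from (3.3).

Thus Section 3 applies. Lemmas 3.4, 3.5 and 3.7 give $\|g\|_X+\|\sigma\|_V\le C\delta$ on $[0,T]$, with $C$ independent of $T$. We may therefore apply Lemma 4.1 repeatedly with a fixed time step, and the solution is global. The same bound and (3.12) prove (2.7), and Lemma 3.6 proves (2.8).

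*Uniqueness.* Let $\eta,\tilde\eta$ be any two strong solutions on $[0,T]$ with the same data, and let $w:=\eta-\tilde\eta$. Here constants may depend on both solutions, and we do not assume that their stresses lie in $Z_T$. By (3.5),

$$\sigma-\tilde\sigma=e^{-g}\partial_{tx}w+h,\qquad h:=(e^{-g}-e^{-\tilde g})\partial_{tx}\tilde\eta+F(g)-F(\tilde g),\qquad\|h\|_{L^2}\le C\|\partial_xw\|_{L^2}.$$

Multiply $\bar\rho\,\partial_{tt}w=\partial_x(\sigma-\tilde\sigma)$ by $\partial_tw$, integrate by parts, and add $\frac12\frac d{dt}\|\partial_xw\|_{L^2}^2$ to both sides. This gives

$$\frac12\frac d{dt}\Big(\|\bar\rho^{\frac12}\partial_tw\|_{L^2}^2+\|\partial_xw\|_{L^2}^2\Big)+c\|\partial_{tx}w\|_{L^2}^2\le C\|\partial_xw\|_{L^2}\|\partial_{tx}w\|_{L^2}.$$

The inequalities of Young and Gronwall yield $w=0$. $\square$

### 4.2. Proof of Theorem 2.2

Since $\bar\rho$ is even and the data are odd, $-\eta(t,-x)$ is a strong solution with the same data. By uniqueness $\eta$ is odd, so $u(t,0)=0$. Existence and uniqueness of $(\rho,u,a)$ now follow from Theorem 2.1 and (2.4). By (2.7) and (2.8), $\partial_x\eta$ is bounded and tends to $1$ in measure. Hence $a(t)=\int_0^{\bar R}\partial_x\eta\,dx\to\bar R$. $\square$

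## APPENDIX A. STATIONARY STATES

We use the following one-dimensional case of [6, Theorems 1 and 2].

**Theorem A.1.** *Let $0<s<1/2$ and $2(1-s)<\gamma\le2$. Equation (1.3) has exactly one nonnegative solution $\bar\rho\in W^{1,\infty}(\mathbb R)$ with unit mass and zero centre of mass. It is even, non-increasing in $|x|$ and compactly supported.*

**Remark A.1.** We use no lower bound on $\bar\rho$ near $\pm\bar R$. This matters: $\bar\rho^{\gamma-1}$ is Lipschitz by [6, Section 2], so for $\gamma<2$ the profile vanishes faster than the linear rate stated in [5, (B.1)].

## APPENDIX B. INEQUALITIES FOR THE NON-LOCAL STRESS

Since $\bar\rho$ is bounded and Lipschitz, and $1<\beta<2$,

$$\sup_x\int_{\mathbb R}\frac{|\bar\rho(x)-\bar\rho(y)|}{|x-y|^\beta}\,dy<\infty. \tag{B.1}$$

Only one other singular integral has to be estimated.

**Lemma B.1.** *For every $\varepsilon>0$ there is $k\ge0$ with $\|k\|_{L^1(\mathbb R)}\le\varepsilon$ such that, for all $g\in X$ and $x\in I$,*

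$$\mathcal Dg(x):=\bar\rho^{\frac32}(x)\int_{\mathbb R}\frac{|g(x)-g(y)|}{|x-y|^\beta}\,dy\le C_\varepsilon\|g\|_{L^\infty}+\big(k*|\bar\rho^{\gamma-\frac12}\partial_xg|\big)(x).$$

*In particular, $\|\mathcal Dg\|_{L^2}\le C\|g\|_X$.*

*Proof.* Let $0<\ell\le1/(2\|\partial_x\bar\rho\|_{L^\infty})$. The region $|x-y|\ge\ell\bar\rho(x)$ contributes at most $C\ell^{1-\beta}\bar\rho^{5/2-\beta}(x)\|g\|_{L^\infty}\le C_\ell\|g\|_{L^\infty}$.

In the remaining region, use $|g(x)-g(y)|\le\big|\int_x^y|\partial_zg|\,dz\big|$ and Fubini's theorem. Its contribution is at most

$$\frac{\bar\rho^{3/2}(x)}{\beta-1}\int_{|x-z|<\ell\bar\rho(x)}|x-z|^{1-\beta}|\partial_zg(z)|\,dz.$$

In this integral $\bar\rho(z)\ge\bar\rho(x)/2$. Since $\gamma\le2$, it follows that $\bar\rho^{3/2}(x)\le C\bar\rho^{\gamma-1/2}(z)$. So we may take $k(r)=C|r|^{1-\beta}$ for $|r|<\ell\|\bar\rho\|_{L^\infty}$, and $k(r)=0$ otherwise. Its integral is $C\ell^{2-\beta}$, which is at most $\varepsilon$ for small $\ell$. $\square$

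*Proof of Lemma 3.1.* (i) Let $g\in X$, and let $\eta$ be a primitive of $e^g$ on $\mathbb R$. We claim that, for $x\in\bar I$,

$$\iint_{z<x<y}\bar\rho(y)\bar\rho(z)\,W'\big(\eta(y)-\eta(z)\big)\,dy\,dz=-\int_{-\bar R}^x\bar\rho N\,dy. \tag{B.2}$$

First replace $W'$, here and in (2.2), by the smooth, odd, integrable kernel $W_\varepsilon'(r):=r(r^2+\varepsilon)^{-(\beta+1)/2}$. The second term in (2.2) then integrates to zero, by the substitution $r=\eta(x)-\eta(y)$. So both sides of (B.2) vanish at $x=-\bar R$ and have the derivative $-\bar\rho(x)\int W_\varepsilon'(\eta(x)-\eta(y))\bar\rho(y)\,dy$. Hence they are equal.

Now let $\varepsilon\downarrow0$. The left side converges monotonically. On the right, the integrand defining $\bar\rho N$ is dominated by

$$C_g\,\bar\rho(x)|x-y|^{-\beta}\big(|\bar\rho(x)-\bar\rho(y)|+\bar\rho(x)|g(x)-g(y)|\big),$$

which lies in $L^1(I\times\mathbb R)$ by (B.1) and Lemma B.1. This proves (B.2).

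The left side of (B.2) equals $\iint_{z<x<y}K\langle e^g\rangle^{-\beta}\,dy\,dz$. For $g=0$ we have $N=\partial_x\bar\Psi$, so (1.3) gives (3.2).

(ii) By (3.2), $F(g)$ is the left side of (B.2) minus $\bar\rho^\gamma e^{-\gamma g}$. Thus it is continuous on $\bar I$, vanishes at $\pm\bar R$, and satisfies the first equality in (3.3). By (1.3), the second equality holds with $S(g):=\bar\rho^{1/2}(N-e^{-\gamma g}\partial_x\bar\Psi)$.

Let $Q$ be the mean of $e^g$ between $x$ and $y$. Then $W'(\eta(x)-\eta(y))=Q^{-\beta}W'(x-y)$, and so

$$S(g)(x)=\bar\rho^{\frac12}(x)\int_{\mathbb R}W'(x-y)\Big[b_1\big(\bar\rho(y)-\bar\rho(x)\big)+b_2\,\bar\rho(x)\big(g(x)-g(y)\big)\Big]dy,$$

$$b_1:=Q^{-\beta}-e^{-\gamma g(x)},\qquad b_2:=Q^{-\beta}\int_0^1e^{\lambda(g(y)-g(x))}\,d\lambda.$$

On $\{\|g\|_{L^\infty}\le M\}$, the coefficients $b_1,b_2$ are bounded and Lipschitz with respect to $g\in L^\infty$, uniformly in $x$ and $y$. For $g,\tilde g\in X$ in this set, (B.1) therefore gives

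$$|S(g)-S(\tilde g)|\le C_M\Big(\|g-\tilde g\|_{L^\infty}(1+\mathcal D\tilde g)+\mathcal D(g-\tilde g)\Big).$$

By Lemma B.1, $S:X\to L^2$ is Lipschitz on bounded sets. By (3.3), so is $F:X\to V$. Since $S(0)=0$, taking $\tilde g=0$ and applying Lemma B.1 with $\varepsilon/C_M$ gives (3.4).

(iii) The linear maps $\phi\mapsto\langle\phi\rangle$ and $h\mapsto\iint_{z<x<y}Kh\,dy\,dz$ are bounded in the supremum norms, the second by (3.2). The map $F$ is built from these and from smooth pointwise functions, and $\langle e^g\rangle\ge e^{-M}$. This gives the asserted regularity on $L^\infty$.

Differentiate the second identity of (3.6), which relies only on part (i). For $\psi\in L^2$, the Cauchy-Schwarz inequality gives

$$\Big|\int_I\psi\,F'(g)\phi\,dx\Big|\le C_M\int\big(\langle|\phi|\rangle\langle|\psi|\rangle+\langle|\phi\psi|\rangle\big)d\nu\le C_M\Big(\int\langle\phi^2\rangle\,d\nu\Big)^{\frac12}\Big(\int\langle\psi^2\rangle\,d\nu\Big)^{\frac12}.$$

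By the first identity of (3.6), the right side is at most $C_M\|\bar\rho^{\gamma/2}\phi\|_{L^2}\|\psi\|_{L^2}$. This is the first bound in (3.5). Integrating it along the segment from $\tilde g$ to $g$ gives the second. $\square$
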